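# The Noncoherent Capacity of Underspread Fading Channels at Large Bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durisi, Morgenshtern, and Bölcskei gave a lower bound on the noncoherent capacity of continuous-time Rayleigh-fading channels whose scattering function has all but a fraction $\epsilon$ of its volume in a rectangle of area $\Delta$. Their bound is close to the AWGN capacity when the SNR satisfies $\sqrt\Delta\ll\rho\ll1/(\Delta+\epsilon)$, and it becomes negative at high SNR even if $\epsilon=0$. We show that, at large bandwidth, only $\epsilon$ limits the growth of capacity. Let $L=\log(1+\min\{\rho,1/\epsilon\})$. Every channel in the class has spectral efficiency at least $(1-\Delta)L-\log(1+\Delta L^2)-c$, where $c$ is an absolute constant. For $\Delta\le10^{-3}$, some channel in the class has spectral efficiency at most $(1-\Delta)L+c$. For the brick-shaped scattering function we determine the spectral efficiency to within a constant at every SNR. We also give an explicit lower bound for finite bandwidth.

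## I. Introduction and Summary of Results

When neither terminal knows the fading realization, the channel must be learned from the received signal, and this uses up signal dimensions. For flat fading the loss is well understood. If the spectrum of a stationary discrete-time Rayleigh process occupies a set of measure $\mu$, the capacity pre-log under a peak constraint is $1-\mu$ [3]. Block fading behaves similarly [4].

For continuous-time channels that disperse in both time and frequency, Durisi, Morgenshtern, and Bölcskei [1], [2] studied the wide-sense stationary uncorrelated-scattering (WSSUS) channels described in the abstract. They signal on an orthonormal Weyl–Heisenberg set and treat self-interference as noise. The resulting bound [1, Th. 2] has a factor $1/(TF)<1$ from the signaling grid, a channel-uncertainty term of order $\sqrt\Delta\log\rho$, and an interference floor at $\rho\approx1/\Delta$. The upper bound they compare with is the AWGN capacity.

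Other work uses simplified models. The bounds in [5] neglect self-interference, and those in [6] use an OFDM block-fading model that treats variation within a block as noise. Kannu and Schniter [7] found the analogue of the pre-log $1-\Delta$ for a finite-dimensional block-fading model with continuously distributed inputs. We know of no earlier result that establishes this pre-log for the continuous-time channel, or that gives a converse with this pre-log for arbitrary inputs.

Our results are as follows.

- Theorem 2 is an explicit lower bound for finite bandwidth. At large bandwidth it has no grid factor and no interference floor, and its uncertainty term is of order $\Delta\log\rho$.
- Theorem 4 determines the smallest spectral efficiency in the class, at large bandwidth and for $\Delta\le10^{-3}$, to within $\log(1+\Delta L^2)+O(1)$. It is $(1-\Delta)L$ to leading order.
- For the brick-shaped scattering function, Theorem 4 gives $(1-\Delta)\log(1+\rho)+O(1)$. In particular, the wideband pre-log is exactly $1-\Delta$.

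The main step is the converse. Given the input, we draw an operator distributed like the error in estimating the channel. If this operator is small, the channel has been learned, which costs $\Delta\log\rho$ per dimension. Where it is large, it nearly annihilates the input and so restricts the entropy of the output. We make this precise with a determinant inequality based on Arestov's method [11].

Several other ideas are borrowed. Entropy bounds through Bézout's theorem and subharmonicity appear in [9], sounding by a pulse train is due to Kailath [10], and the use of long delay profiles to bound capacity is due to Koch and Lapidoth [8].

*Notation.* Logarithms are natural, $\operatorname{sinc}t=\sin(\pi t)/(\pi t)$, and $h\sim\mathcal{CN}(0,1)$. Differential entropy is $\mathsf h$. For an operator $A$, $\|A\|_2$ is the Hilbert–Schmidt norm and $|A|^2=A^*A$. Projections are orthogonal, and $\Pi^\perp=I-\Pi$. For trace-class $K\ge0$ we put $\ell(K)=\log\det(I+K)$.

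## II. System Model

### A. The Input-Output Relation

For $z=(t,f)$ let $(U_zx)(s)=e^{j2\pi fs}x(s-t)$. The received signal is $Hx+w$, where $w$ is proper white Gaussian noise of unit variance and
$$H=\int S(\lambda)U_\lambda\,d\lambda,\qquad\lambda=(\tau,\nu).$$
The spreading function $S$ is zero-mean proper Gaussian with $\mathbb E[S(\lambda)\overline{S(\lambda')}]=C_H(\lambda)\delta(\lambda-\lambda')$, and the scattering function $C_H$ has integral one. Given $x$, the signal $Hx$ is Gaussian with covariance
$$K_x=\int C_H(\lambda)\,U_\lambda xx^*U_\lambda^*\,d\lambda .$$
For every $z$, the operator $U_z^*HU_z$ has the same law as $H$.

Let $\mathcal D=[-\tau_0,\tau_0]\times[-\nu_0,\nu_0]$ and $\Delta=4\tau_0\nu_0$. As in [1], the class $\mathcal H(\tau_0,\nu_0,\epsilon)$ consists of the channels with $\int_{\mathcal D}C_H\ge1-\epsilon$. The *brick channel* $H_0$ has scattering function $\Delta^{-1}1_{\mathcal D}$.

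### B. Definition of Capacity

Let $\phi_i(t)=\sqrt W\operatorname{sinc}(Wt-i)$, let $N=WD$, and let $P$ project onto the span of $\phi_1,\dots,\phi_N$. The receiver filters to bandwidth $W$ and keeps the Nyquist samples in $[0,D]$. We define
$$C(\rho)=\limsup_{D\to\infty}\frac1D\sup I\big(x;P(Hx+w)\big),$$
where the supremum is over all random $x$, independent of $(H,w)$, with spectrum in $[-W/2,W/2]$ and $\mathbb E\|x\|^2\le\rho N$. Our lower bounds use inputs in the range of $P$. They remain valid if the receiver keeps the whole filtered signal, as in [1].

### C. Determinant Inequalities

The function $\ell$ is increasing, concave, and subadditive. It is bounded by the trace and decreases under compression. We use these facts, and the inequalities of Hadamard and Fischer, without comment. They imply
$$\ell(|A'|^2)\le\ell(|A|^2)+\operatorname{rank}(A)\log2+2\|A-A'\|_2^2.\tag{1}$$
For a unit vector $g$ we write $g_z=U_zg$, so that $\int g_zg_z^*\,dz=I$.

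**Lemma 1.** *Let $K\ge0$ be trace class, let $A$ be Hilbert–Schmidt, and let $g,g'$ be unit vectors.*

*(i) $\ell(AKA^*)\le\ell(|A|^2/\eta)+\ell(\eta K)$ for every $\eta>0$.*

*(ii) $\ell(K)\le\int\log(1+\langle Kg_z,g_z\rangle)\,dz$.*

*(iii) If $A_0,A_1$ are independent random operators of finite rank and $A_1$ is circularly symmetric, then $\mathbb E\,\ell(|A_0+A_1|^2)\ge\mathbb E\,\ell(|A_0|^2)$.*

*(iv) With $b(z)=\langle Ag_z,g'_z\rangle$ and $\beta(z)=\|Ag_z\|$,*
$$\ell(|A|^2)\ge\int\frac{|b|^2}{\beta^2}\log(1+\beta^2)\,dz .$$

*Proof.* Part (i) follows from Horn's singular-value inequalities and $1+st\le(1+s/\eta)(1+\eta t)$. Part (ii) is the Berezin–Lieb inequality [14]. Part (iii) holds because, by the Cauchy–Binet formula, $\ell(|A_0+\zeta A_1|^2)$ is subharmonic in $\zeta$.

For (iv), completing the square gives, for $\xi>0$ and Hilbert–Schmidt $T$,
$$\operatorname{tr}\frac{|A|^2}{\xi+|A|^2}\ge2\operatorname{Re}\operatorname{tr}(AT)-\xi\|T\|_2^2-\|AT\|_2^2 .$$
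Take $T=\int\bar b\,(\xi+\beta^2)^{-1}g_z(g'_z)^*dz$. Since $\|\int v_z(g'_z)^*dz\|_2^2\le\int\|v_z\|^2dz$, the right side is at least $\int|b|^2/(\xi+\beta^2)\,dz$. Integrate against $d\xi/\xi$ over $[1,\infty)$. ∎

## III. An Explicit Lower Bound on Capacity

**Theorem 2.** *Fix an integer $k\ge2$ and $\eta\in(0,1)$, and put*
$$d=1.8\Delta,\qquad\chi=\frac d{1-d}\log\frac1d,\qquad\Delta'=\frac\Delta{1-\eta}+\frac{2\nu_0}W\Big(\frac{2k}\eta+1\Big).$$
*If $d<1$ and $\Delta'<1$, every channel in $\mathcal H(\tau_0,\nu_0,\epsilon)$ satisfies*
$$C(\rho)\ge\Big(W-\sqrt{3\nu_0/\tau_0}-2\nu_0\Big)(1-\chi)\,\mathbb E\log\big(1+(1-\epsilon)\rho|h|^2\big)-W\,\Gamma(\rho),$$
*where*
$$\Gamma(\rho)=\Delta'\log\Big(1+\frac\rho{\Delta'}\Big)+(1-\Delta')\log\Big(1+\frac{\rho(\epsilon+e^{-2k})}{1-\Delta'}\Big).$$

### A. The Cost of Channel Uncertainty

**Lemma 3.** *Let $x=\sum_{i=1}^Nx_i\phi_i$ have zero-mean uncorrelated coefficients, with variances bounded independently of $D$ and $\mathbb E\|x\|^2\le\rho N$. For every projection $R$ of rank at most $N$,*
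$$\limsup_{D\to\infty}N^{-1}\,\mathbb E\,\ell(RK_xR)\le\Gamma(\rho).$$

*Proof.* We use the windowed cardinal series of [13]. Put $W'=W/(1-\eta)$ and $\psi(s)=\operatorname{sinc}^k(\eta s/k)$. For $|f|\le W/2$, the sampling theorem gives
$$e^{-j2\pi f\tau}=\sum_l\psi(W'\tau-l)\operatorname{sinc}(W'\tau-l)\,e^{-j2\pi fl/W'} .$$
For $|\tau|\le\tau_0$, the terms with $|l|>W'\tau_0+k/\eta$ have total modulus at most $4\pi^{-k}/(\pi k)\le e^{-k}$. So each delayed copy of $x$ lies within $e^{-k}\|x\|$ of the span of at most $2\tau_0W'+2k/\eta+1$ fixed delayed copies. The coefficients are bounded.

Apply the same formula, with parameters $k',\eta'$, to $e^{j2\pi\nu t}$ for $|\nu|\le\nu_0$ and $t\in[0,D]$. It has at most $2\nu_0D/(1-\eta')+2k'/\eta'+1$ terms. Its error is at most $e^{-k'}$ on $[0,D]$ and is bounded elsewhere. The fixed delayed copies of $x$ have expected energy $o(D)$ outside $[0,D]$.

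Let $D\to\infty$, and then $k'\to\infty$ and $\eta'\to0$. We obtain a subspace $V_x$ of dimension $r=(\Delta'+o(1))N$ such that
$$\mathbb E\sup_{\lambda\in\mathcal D}\operatorname{dist}(RU_\lambda x,V_x)^2\le(e^{-2k}+o(1))\rho N.$$
The compression of $RK_xR$ to $V_x$ has expected trace at most $\rho N$. Its compression to $V_x^\perp$ has expected trace at most $(\epsilon+e^{-2k}+o(1))\rho N$, and rank at most $N-r$ once we take $V_x$ and the range of $R$ inside one $N$-dimensional space. The inequalities of Fischer and Jensen finish the proof. ∎

### B. Proof of Theorem 2

Take $x\sim\mathcal{CN}(0,\rho P)$, and put $M=PHP$ and $y=P(Hx+w)$. Then
$$I(x;y)\ge\mathsf h(y\mid H)-\mathsf h(y\mid x)=\mathbb E\,\ell(\rho|M|^2)-\mathbb E\,\ell(PK_xP).\tag{2}$$
Lemma 3 bounds the second term. In the first, Lemma 1(iii) lets us discard the part of $H$ outside $\mathcal D$. We may therefore assume that $C_H$ is supported in $\mathcal D$, after replacing $\rho$ by $(1-\epsilon)\rho$.

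Let $F=\sqrt{3\nu_0/\tau_0}$, and let $g$ have Fourier transform $\sqrt{2/F}\cos(\pi f/F)$ on $|f|\le F/2$. The quantity $1-|\langle U_\lambda g,g\rangle|^2$ is at most the variance, in the state $g$, of the generator of $U_\lambda$. Hence, for $\lambda\in\mathcal D$,
$$1-|\langle U_\lambda g,g\rangle|^2\le\pi^2\nu^2/F^2+(\pi^2/3-2)F^2\tau^2\le d .$$
So $K_g$ has trace one and largest eigenvalue $\mu\ge1-d$. Let $g'$ be a corresponding unit eigenvector. Then $\langle Hg,g'\rangle$ is distributed as $\sqrt\mu\,h$, and $\|Hg\|^2-|\langle Hg,g'\rangle|^2$ is independent of it with mean $1-\mu$.

Apply Lemma 1(iv) to $\sqrt\rho M$, keeping only the points $z=(t,f)$ with $t\in[0,D]$ and $|f|\le(W-F)/2-\nu_0$. At these points both $g_z$ and $Hg_z$ lie in the band. Therefore $\mathbb E\|Mg_z-Hg_z\|^2\to0$, uniformly, as $t$ moves away from the ends of $[0,D]$.

The function $\log(1+\rho s)/s$ is convex. By Jensen's inequality, the limit of the expected integrand is at least
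$$\mathbb E\Big[\frac{\mu|h|^2}{\mu|h|^2+1-\mu}\log\big(1+\rho(\mu|h|^2+1-\mu)\big)\Big].$$
Both factors increase with $|h|$, so this is at least the product of their means. By concavity, the mean of the second factor is at least $\mathbb E\log(1+\rho|h|^2)$. With $a=(1-\mu)/\mu\le d/(1-d)$, the mean of the first is
$$1-ae^aE_1(a)\ge1-a\log(1+1/a)\ge1-\chi,$$
where $E_1$ is the exponential integral. ∎

## IV. Capacity at Large Bandwidth

**Theorem 4.** *There is an absolute constant $c$ with the following property. Let $0<\Delta\le1/2$, $0\le\epsilon\le1/2$, and $\rho>0$. Put $\rho_*=\min\{\rho,1/\epsilon\}$ and $L=\log(1+\rho_*)$. Then, for all $W\ge W_0(\rho,\tau_0,\nu_0,\epsilon)$:*

*(a) Every channel in $\mathcal H(\tau_0,\nu_0,\epsilon)$ satisfies*
$$C(\rho)/W\ge(1-\Delta)L-\log(1+\Delta L^2)-c.$$

*(b) If, in addition, $C_H\ge1/(2\Delta)$ on $\mathcal D$, then*
$$C(\rho)/W\ge(1-\Delta)L-c.$$

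*(c) If $\Delta\le10^{-3}$, some channel as in (b) satisfies*
$$C(\rho)/W\le(1-\Delta)L+c.$$
*When $\rho\epsilon\le1$, this holds for the brick channel.*

We prove (a) and (b) in this section and (c) in Section V. A dilation of time lets us assume $\tau_0=\nu_0=\sqrt\Delta/2$.

From now on, $o(N)$ denotes a term whose ratio to $N$ vanishes as first $D$ and then $W$ tend to infinity. Here $\rho,\Delta,\epsilon$ are fixed, and the convergence is uniform over channels and inputs. We write $O(N)$ for an absolute constant times $N$, plus $o(N)$.

For the lower bounds we transmit at SNR at most $\rho_*$, and we may assume $\rho_*\ge4$. Taking $k\ge L+2$ and $\eta=1/(3+L)$ gives
$$N\Gamma(\rho_*)\le\Delta NL+O(N).\tag{3}$$

Let $g(t)=2^{1/4}e^{-\pi t^2}$, and let $\mathsf a=\sqrt\pi\,t+(2\sqrt\pi)^{-1}d/dt$ be the annihilation operator. Up to a phase, $U_\lambda=\exp(\alpha\mathsf a^*-\bar\alpha\mathsf a)$ with $\alpha=\sqrt\pi(\tau+j\nu)$. Also, $\mathsf ag_\lambda=\alpha g_\lambda$.

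### A. Changing the Receiver

Let $\Omega=[0,D]\times[-W/2,W/2]$. Call a projection $\Pi$ *adapted* if its rank is $N+o(N)$ and
$$\int_\Omega\|\Pi^\perp U_zv\|^2dz=o(N)\qquad\text{for every fixed }v\in L^2 .$$

The projection $P$ is adapted, and so is its analogue $P'$ for bandwidth $W-2\nu_0$. To check this, take $v$ with a smooth, compactly supported spectrum and use density.

The *Fourier projection* on a family of disjoint intervals $J$ is the projection onto the functions $e^{j2\pi mt/|J|}1_J(t)$ with $|m|\le W|J|/2$. It is adapted if the lengths are bounded below and the intervals make up $[0,D]$, apart from $o(D)$ gaps or overhangs of bounded length. To check this, take $v$ smooth and compactly supported and use the decay of Fourier coefficients.

**Lemma 5.** *Let $\Pi,\Pi'$ be adapted.*

*(i) $\|\Pi^\perp U_\lambda\Pi'\|_2^2=o(N)$ uniformly in $\lambda\in\mathcal D$. For a fixed Hilbert–Schmidt operator $A$ and a fixed lattice $(z_i)$, we have $\sum_{z_i\in\Omega}\|\Pi^\perp U_{z_i}A\|_2^2=o(N)$.*

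*(ii) If $\mathbb E\|x\|^2\le\rho N$, then $I(x;\Pi(Hx+w))\le I(x;\Pi'(\sqrt2Hx+w))+o(N)$.*

*Proof.* (i) Write the first norm as $\int\|\Pi^\perp U_\lambda\Pi'g_z\|^2dz$. The integral over $\Omega$ is $o(N)$ by definition. The rest is at most $\operatorname{rank}\Pi'-\int_\Omega\|\Pi'g_z\|^2dz=o(N)$. For the second claim, approximate $A$ by an operator of finite rank and average over small discs around the $z_i$.

(ii) Put $y_1=\Pi'(\sqrt2Hx+w_1)$ and $y_2=\Pi(\sqrt2\,\Pi'^\perp Hx+w_2)$, with independent noises. Then $(\Pi y_1+y_2)/\sqrt2$ equals $\Pi Hx$ plus Gaussian noise of covariance at most $\Pi$. The mutual information on the left is therefore at most $I(x;y_1)+I(Hx;y_2)$. By Lemma 1(i),
$$I(Hx;y_2)\le2\|\Pi\Pi'^\perp\|_2^2/\eta+\eta\rho N$$
for every $\eta>0$, so this term is $o(N)$. ∎

### B. Proof of Theorem 4(a)

By (2), (3), and the reduction following (2), it suffices to prove
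$$\mathbb E\,\ell(\rho|M|^2)\ge N\log\rho-N\log(1+\Delta L^2)-O(N)\tag{4}$$
when $C_H$ is supported in $\mathcal D$ and $\rho=(1-\epsilon)\rho_*$.

Let $n=\lceil L^2\rceil$. Let $Q$ project onto the Hermite functions $h_0,\dots,h_{n-1}$, and put $Q_z=U_zQU_z^*$. Then $\int Q_z\,dz=nI$. With $E=(I+\rho|M|^2)^{-1}$, concavity of the logarithm gives
$$\ell(\rho|M|^2)\ge\frac1n\int_\Omega-\log\det\big(Q_zEQ_z\big|_{\operatorname{ran}Q_z}\big)\,dz .$$
The integrand is the mutual information between $Q_z\xi$ and $\sqrt\rho M\xi+w$, for white Gaussian $\xi$ and fixed $M$. Projecting the output with $Q_{z+\lambda_0}$ shows that it is at least
$$\ell(\rho|Q_{z+\lambda_0}MQ_z|^2)-\ell(\rho|Q_{z+\lambda_0}MQ_z^\perp|^2).$$
Here $\lambda_0\in\mathcal D$ will be chosen below. This expression is Lipschitz in $Q_{z+\lambda_0}M$ for the Hilbert–Schmidt norm. Since $P$ is adapted, we may replace $M$ by $H$ at a total cost of $o(N)$. By stationarity, with $H'=U_{\lambda_0}^*H$, it remains to bound
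$$\mathbb E\,\ell(\rho|QH'Q|^2)-\mathbb E\,\ell(\rho|QH'Q^\perp|^2).\tag{5}$$
Write $H'=\int S'(\lambda)e^{G_\lambda}d\lambda$, where $G_\lambda=\alpha\mathsf a^*-\bar\alpha\mathsf a$. Note that $\|G_\lambda Q\|\le2|\alpha|\sqrt n$.

*First term.* Divide $\mathcal D$ into $J^2$ equal squares, where $J=\lceil6\sqrt{n\Delta}\rceil$. One of them has scattering mass $m\ge J^{-2}$. Let $\lambda_0$ be its center, and let $\Sigma$ be this square translated to the origin. On $\Sigma$ we have $\|(e^{G_\lambda}-I)Q\|\le1/2$.

Put $\zeta=m^{-1/2}\int_\Sigma S'\sim\mathcal{CN}(0,1)$. Then $H'=\zeta A+H''$, where $H''$ is independent of $\zeta$ and $A/\sqrt m$ is an average of the operators $e^{G_\lambda}$, $\lambda\in\Sigma$. Thus $\det(QH'Q)$ is a polynomial of degree $n$ in $\zeta$, and its leading coefficient has squared modulus at least $(m/4)^n$. Since $\mathbb E\log|\zeta-\zeta_0|^2\ge\mathbb E\log|\zeta|^2>-1$ for every $\zeta_0$, the first term of (5) is at least $n(\log(\rho m/4)-1)$. Moreover, $1/m\le74(1+\Delta L^2)$.

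*Second term.* On the support of $S'$ we have $|\alpha|\le\sqrt\pi$. Also $G_\lambda^qh_{n-l}\in\operatorname{ran}Q$ for $q<l$. Taylor's formula therefore gives
$$\|Q^\perp e^{-G_\lambda}h_{n-l}\|\le(2\sqrt{\pi n})^l/l!\le e^{-l}\qquad(l\ge27\sqrt n).$$
By the inequalities of Hadamard and Jensen, the second term of (5) is at most $27\sqrt n\,L+\sum_{l\ge1}e^{-l}\le28n$. This proves (4). ∎

### C. Proof of Theorem 4(b)

Conditioning on $H$ in (2) discards the entropy that the fading itself contributes to the output. The next lemma retains it.

**Lemma 6.** *Let $\xi$ be standard Gaussian in $\mathbb C^m$. Let $F:\mathbb C^m\to\mathbb C^N$ be a polynomial map of degree at most two whose Jacobian $J$ has rank $N$ everywhere. Then*
$$\mathsf h(F(\xi))\ge\mathbb E\log\det(JJ^*)+N\log(\pi/2).$$

*Proof.* By Bézout's theorem, each fiber of $F$ has degree at most $2^N$. The volume of a pure-dimensional algebraic set inside a ball is at most its degree times the volume of a central linear section of the same dimension [15]. So the density of $\xi$ has integral at most $(2/\pi)^N$ over each fiber. If $p$ is the density of $F(\xi)$, the coarea formula gives $\mathbb E[p(F(\xi))\det(JJ^*)]\le(2/\pi)^N$. Apply Jensen's inequality. ∎

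Set $\rho=\rho_*/4$ and $T=\lceil W/(2\nu_0)\rceil/W$. Take $x=x_0+x_1$, where $x_1\sim\mathcal{CN}(0,\rho P)$ and
$$x_0=\sqrt{\rho WT}\sum_{1\le i\le D/T}e^{j\theta_i}\phi_{iWT}$$
has independent uniform phases. By Lemma 5(ii), we may work with $y=P'(Hx+w)$. By Lemma 3 and (3), it suffices to show that $\mathsf h(y)\ge N\log\rho-O(N)$.

Given $x_0$, the vector $y$ is a quadratic function of the Gaussian variables $M=P'HP$, $x_1$, and $P'w$. Lemma 6, followed by Lemma 1(iii) to remove $x_1$, gives
$$\mathsf h(y)\ge\mathbb E\,\ell(\rho MM^*+P'K_xP')\ge\mathbb E\,\ell(\rho MM^*+P'K_{x_0}P').$$

Let $A=\bigcup_i[iT-\tau_0,iT+\tau_0]$. For $r\in\operatorname{ran}P'$ and $\lambda\in\mathcal D$, the signal $U_\lambda^*r$ lies in the band. Hence $\langle U_\lambda\phi_{iWT},r\rangle=W^{-1/2}e^{j2\pi\nu(iT+\tau)}\bar r(iT+\tau)$. Parseval's identity over $|\nu|\le1/(2T)\le\nu_0$ yields
$$\langle K_{x_0}r,r\rangle\ge\frac\rho{2\Delta}\int_A|r|^2 .$$

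Let $\Pi_A$ be the Fourier projection on the intervals of $A$, and $\Pi_B$ that on the gaps between them. Then $\Pi=\Pi_A+\Pi_B$ is adapted, and $\Pi_A\le1_A$. By hypothesis, $H$ is the sum of $H_0/\sqrt2$ and an independent term, which Lemma 1(iii) removes. By Lemma 5(i) and (1), we may replace $P'H_0P$ by $\Pi H_0$ and $P'\Pi_A$ by $\Pi_A$. Taking a Schur complement in the last step, we obtain
$$\begin{aligned}\mathsf h(y)&\ge\mathbb E\,\ell(\rho\Pi H_0H_0^*\Pi+\rho\Pi_A)-O(N)\\&\ge\operatorname{rank}(\Pi_A)\log\rho+\mathbb E\,\ell(\rho\Pi_BH_0H_0^*\Pi_B)-O(N).\end{aligned}\tag{6}$$

The outputs of $H_0$ on different gaps depend on disjoint parts of the input. So the last determinant splits over the gaps. Consider one gap, centered at zero by stationarity, with Fourier projection $\Pi_0$.

Put $\kappa(\tau)=\int S(\tau,\nu)\,d\nu$. Then $H_0$ is the sum of the operator $x\mapsto\operatorname{sinc}(2\nu_0t)(\kappa*x)(t)$ and an independent term, which we again remove. For large $W$ we have $\operatorname{sinc}(2\nu_0t)\ge1/2$ on the gap. Let $R$ project onto $\operatorname{sinc}(2\nu_0t)\operatorname{ran}\Pi_0$, and regard $|\hat\kappa|^2$ as a Fourier multiplier. The gap contributes at least
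$$\mathbb E\,\ell\big(\tfrac\rho4R|\hat\kappa|^2R\big)\ge\mathbb E\operatorname{tr}\big[R\log(1+\tfrac\rho4|\hat\kappa|^2)R\big]=\operatorname{rank}(\Pi_0)\,\mathbb E\log(1+\tfrac\rho4|h|^2),$$
because $\hat\kappa(f)\sim\mathcal{CN}(0,1)$ for every $f$. Substituting in (6) completes the proof. ∎

## V. The Upper Bound on Capacity

Throughout this section $\Delta\le10^{-3}$.

### A. A Determinant Inequality for Underspread Operators

The following is a vector-valued form of an inequality of Arestov [11].

**Lemma 7.** *Let $V$ be a square-integrable function on $\mathbb R$ with values in a Hilbert space and angular frequencies in $[-\sigma,\sigma]$. For $\theta\in\mathbb C$,*
$$\int\log(1+\|V+\theta V'\|^2)\le\int\log\big(1+(1+\sigma|\theta|)^2\|V\|^2\big).$$

*Proof.* We use the theorem of de Bruijn and Springer [12]. It states that the Mahler measure (the geometric mean on the unit circle) of $\sum\binom nka_kb_k\zeta^k$ is at most the product of those of $\sum\binom nka_k\zeta^k$ and $\sum\binom nkb_k\zeta^k$.

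Take $n=2m$ and $b_k=1+j\theta(k-m)$. The last polynomial is then
$$(1+\zeta)^{2m-1}\big(1-jm\theta+(1+jm\theta)\zeta\big),$$
which has Mahler measure $\gamma=\max|1\pm jm\theta|$. So for a scalar trigonometric polynomial $q$ of degree at most $m$, the mean of $\log|q+\theta q'|$ exceeds that of $\log|q|$ by at most $\log\gamma$.

For a vector-valued trigonometric polynomial $V$, apply this to $q=\langle V,\Xi\rangle+\gamma^{-1}\Xi_0e^{\pm jmt}$. Here the sign is the one that attains $\gamma$, and $\Xi,\Xi_0$ are independent standard Gaussians, with $\Xi$ in the span of the coefficients of $V$. Taking expectations proves the periodic version of the lemma.

If $V$ has a smooth spectrum, periodize it with period $2\pi m/\sigma$ and let $m\to\infty$. The general case follows because both sides are continuous in $L^2$. ∎

**Lemma 8.** *Let $B$ be a Hilbert–Schmidt operator with spreading function supported in $\mathcal D$, and let $\beta(z)=\|Bg_z\|$. Then*
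$$\ell(|B|^2)\ge0.52\int\log(1+\beta^2)\,dz-\int\min\{1,\beta^2\}\,dz .$$

*Proof.* Let $S_B$ be the spreading function, and put
$$V(z)=U_z^*Bg_z=\int S_B(\lambda)e^{j2\pi(\nu t-\tau f)}g_\lambda\,d\lambda .$$
Then $\|V\|=\beta$, and $V$ has angular bandwidth $\sigma=\pi\sqrt\Delta$ in each variable. Moreover, $\mathsf aV=(\partial_tV+j\partial_fV)/(2\sqrt\pi)$. Let $b=\langle V,g\rangle$. Since $I-gg^*\le\mathsf a^*\mathsf a$,
$$1-\frac{|b|^2}{\beta^2}\le\min\{1,Y_t\}+\min\{1,Y_f\},\qquad Y_i=\frac{\|\partial_iV\|^2}{2\pi\beta^2}.\tag{7}$$

Apply Lemma 7 to $V/\sqrt\xi$ along each line in direction $i$, with $\theta=2e^{j\varphi}$, and average over $\varphi$. By subharmonicity, the mean of $\log(\xi+\|V+2e^{j\varphi}\partial_iV\|^2)$ is at least $\log\max\{\xi+\beta^2,4\|\partial_iV\|^2\}$. With $\gamma=1+2\sigma$, this gives
$$\int\log^+\frac{4\|\partial_iV\|^2}{\xi+\beta^2}\,dz\le\int\log\frac{\xi+\gamma^2\beta^2}{\xi+\beta^2}\,dz\le(\gamma^2-1)\int\frac{\beta^2}{\xi+\beta^2}\,dz .$$
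Integrate against $d\xi/\xi$ over $[1,\infty)$, keeping only $\xi\le\beta^2$ on the left. With $\omega=\log^+\beta^2$ and $\Lambda=\int\log(1+\beta^2)$, we get
$$\int\omega\log^+(4\pi Y_i)\,dz\le(\gamma^2-1)\Lambda\le0.437\Lambda .$$
By convexity of the exponential, $\min\{1,Y\}\le1/(4\pi)+0.364\log^+(4\pi Y)$. So (7) gives
$$\int\omega\,(1-|b|^2/\beta^2)\,dz\le2(0.0796+0.364\cdot0.437)\Lambda\le0.48\Lambda .$$
Now use Lemma 1(iv) and $\log(1+\beta^2)\le\omega+\min\{1,\beta^2\}$. ∎

### B. The Entropy of the Output

**Proposition 9.** *Let $\Pi$ be adapted and $\rho\ge1$. Let $x\in L^2$ be independent of the brick channel $H_0$, with $\mathbb E\|x\|^2\le\rho N$. Let $y=\Pi H_0x+e$, where $e$ is any random vector in $\operatorname{ran}\Pi$ with $\mathbb E\|e\|^2=O(N)$. Then, with $K_x$ taken for $H_0$,*
$$\mathsf h(y)\le(1-\Delta)N\log\rho+\mathbb E\,\ell(\Pi K_x\Pi)+O(N).$$

*Proof.* We repeatedly bound entropy by the cross-entropy with a reference density. In particular, if $K$ and $\hat y$ are functions of the conditioning variables, the conditional entropy of $y$ is at most $\mathbb E[\log\det(\pi K)+(y-\hat y)^*K^{-1}(y-\hat y)]$.

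*Step 1: Sampling of operators.* Let $(z_i)$ be the lattice $\Delta^{-1/2}\mathbb Z^2$, and define
$$A_\circ=\frac1\Delta\int_{\mathcal D}\frac{U_\lambda}{\langle U_\lambda g,g\rangle}\,d\lambda,\qquad A_i=U_{z_i}A_\circ U_{z_i}^* .$$
Then $\langle A_ig_{z_l},g_{z_l}\rangle=\delta_{il}$. By the sampling theorem, every Hilbert–Schmidt operator $A$ with spreading function in $\mathcal D$ equals $\sum_i\langle Ag_{z_i},g_{z_i}\rangle A_i$. Since $|\langle U_\lambda g,g\rangle|^{-2}=e^{\pi|\lambda|^2}\le2$, Parseval's identity gives
$$\sum_iA_ixx^*A_i^*\le2K_x,\qquad\|A_\circ\|_2^2\le2/\Delta .\tag{8}$$
The same construction on $2\mathcal D$ gives the lattice $(z_i')=(4\Delta)^{-1/2}\mathbb Z^2$ and operators $A_i'$ with $\sum_i\|A_i'x\|^2\le2\|x\|^2$.

*Step 2: An auxiliary operator.* Let $n=\Delta N+o(N)$ be the number of points $z_i$ in $\Omega$. Define $G:\mathbb C^n\to\operatorname{ran}\Pi$ by $Gs=\Pi\sum_{z_i\in\Omega}s_iA_ix$. Given $x$, and independently of everything else, draw
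$$s\sim\mathcal{CN}\big(0,(I+G^*G)^{-1}\big),$$
and put $B=\sum_{z_i\in\Omega}s_iA_i$ and $X=\Pi B\Pi$. The covariance of $s$ is at most $I$. So (8) and Lemma 5(i) give
$$\mathbb E\|\Pi Bx\|^2\le n,\qquad\mathbb E\|B\|_2^2=O(N),\qquad\mathbb E\|\Pi^\perp B\|_2^2+\mathbb E\|B\Pi^\perp\|_2^2=o(N).\tag{9}$$
Define
$$\beta(z)=\|Bg_z\|,\qquad\hat\beta(z)=\sup_{\lambda\in\mathcal D}\beta(z+\lambda),$$
$$u=\log(1+\rho\beta^2),\qquad\hat u=\log(1+\rho\hat\beta^2).$$
Let $v=\Pi H_0x$ and $r=Xv+w'$, where $w'$ is fresh standard Gaussian noise on $\operatorname{ran}\Pi$. We have $I(y;s)\le I(x;s)$ and $\mathsf h(r\mid y,s)\ge\mathsf h(w')\ge0$. Therefore
$$\mathsf h(y)\le I(x;s)+\mathsf h(y\mid r,s)+\mathsf h(r\mid H_0,s)+I(H_0;r\mid s).\tag{10}$$

*Step 3: The four terms of (10).* For the first, use the reference density $(\rho/\pi)(1+\rho|s_i|^2)^{-2}$ for each coordinate, and note that $|s_i|\le\beta(z_i)$. Also, $\mathsf h(s\mid x)=n\log(\pi e)-\mathbb E\,\ell(GG^*)$. With (8), this gives
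$$I(x;s)\le-\Delta N\log\rho+\mathbb E\,\ell(\Pi K_x\Pi)+2\,\mathbb E\sum_{z_i\in\Omega}u(z_i)+O(N).\tag{11}$$

For the second, put $E=I/\rho+|X|^2$ on $\operatorname{ran}\Pi$. Take $\hat y=E^{-1}X^*r$ and $K=E^{-1}+I$. Then
$$(y-\hat y)^*K^{-1}(y-\hat y)\le(v-\hat y)^*E(v-\hat y)+\|e\|^2\le\|v\|^2/\rho+\|w'\|^2+\|e\|^2 .$$
Since $\log\det K\le-\log\det E+\operatorname{tr}E$,
$$\mathsf h(y\mid r,s)\le N\log\rho-\mathbb E\,\ell(\rho|X|^2)+O(N).\tag{12}$$

For the third, put $Y=XH_0$ and $E'=I/\rho+|\Pi B|^2$, so that $r=Yx+w'$. Take $K=I+YE'^{-1}Y^*$. Then $r^*K^{-1}r\le\langle E'x,x\rangle+\|w'\|^2$, whose mean is $O(N)$ by (9). Moreover,
$$\log\det K=\ell(\rho|\Pi B|^2+\rho|Y|^2)-\ell(\rho|\Pi B|^2).$$
The subtracted term is at least $\ell(\rho|X|^2)$. The operator in the first term has rank $O(N)$, so dividing it by four changes that term by $O(N)$. We also have
$$|Y|^2\le2|BH_0|^2+2|B\Pi^\perp H_0|^2,$$
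and the last summand has expected trace $o(N)$. Given $B$, the mean of $\|BH_0g_z\|^2$ is at most $\hat\beta(z)^2$. Lemma 1(ii) and Jensen's inequality now give
$$\mathsf h(r\mid H_0,s)\le\mathbb E\int\hat u\,dz-\mathbb E\,\ell(\rho|X|^2)+O(N).\tag{13}$$

For the fourth, $H_0$ is independent of $(x,s)$, so
$$I(H_0;r\mid s)\le I(H_0;r\mid x,s)=\mathbb E\,\ell(XK_xX^*).$$
Write $X=\Pi B-\Pi B\Pi^\perp$. By Lemma 1(i) and (9), the right side is at most $\mathbb E\,\ell(BK_xB^*)+O(N)$.

For $\lambda\in\mathcal D$, the operator $BU_\lambda$ has spreading function in $2\mathcal D$. Expanding it in the $A_i'$ gives $BK_xB^*=G'RG'^*$. Here $G'$ has columns $A_i'x$, and $R\ge0$ has diagonal entries
$$R_{ii}=\Delta^{-1}\int_{\mathcal D}|\langle BU_\lambda g_{z_i'},g_{z_i'}\rangle|^2d\lambda\le\hat\beta(z_i')^2 .$$
Lemma 1(i) with $\eta=\rho$, and Hadamard's inequality, yield
$$I(H_0;r\mid s)\le\mathbb E\sum_i\hat u(z_i')+O(N).\tag{14}$$

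*Step 4: Comparison of the local terms.* Identify $z$ with $t+jf$. Up to a unimodular factor, $e^{\pi|z|^2/2}g_z$ is holomorphic in $z$. So $\log\beta^2+\pi|z|^2$ and $u+\pi|z|^2$ are subharmonic.

The first of these facts bounds $\hat\beta(z)^2$ by a constant times $\int_{|z'-z|\le2}\beta(z')^2dz'$. Also, $\mathbb E\beta(z)^2\le\sum_{z_i\in\Omega}\|A_\circ g_{z-z_i}\|^2$, and $\|A_\circ g_z\|^2$ is integrable. Hence the points outside $\Omega$ contribute $o(N)$ to (13) and (14), and $\mathbb E\int\min\{1,\rho\beta^2\}=O(N)$.

The second fact gives, for every $\varrho>0$,
$$u(z)\le\frac{\pi\varrho^2}2+\frac1{\pi\varrho^2}\int_{|z'-z|\le\varrho}u(z')\,dz'.$$
The same bound holds for $\hat u(z)$ if the radius of integration is increased to $\varrho+\sqrt{\Delta/2}$. Put $\Lambda=\mathbb E\int u$. Choose $\varrho=1/(2\sqrt\Delta)$, $\varrho=10$, and $\varrho=1/(5\sqrt\Delta)$ in turn. In the two lattice sums the discs do not overlap, and we obtain
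$$\mathbb E\sum_{z_i\in\Omega}u(z_i)\le\frac{4\Delta}\pi\Lambda+O(N),$$
$$\mathbb E\int\hat u\le1.005\Lambda+O(N),\qquad\mathbb E\sum_i\hat u(z_i')\le8\Delta\Lambda+O(N).$$
These terms contribute at most $1.02\Lambda+O(N)$ to the sum of (11)–(14). On the other hand, Lemma 8 applied to $\sqrt\rho B$, together with (1) and (9), gives
$$2\,\mathbb E\,\ell(\rho|X|^2)\ge1.04\Lambda-O(N).$$
Adding (11)–(14) proves the proposition. ∎

### C. Proof of Theorem 4(c)

Let $\epsilon'=0$ if $\rho\epsilon\le1$, and $\epsilon'=\epsilon$ otherwise. Put $T=W$ and $q(\tau)=e^{-|\tau|/T}/(2T)$. We use the channel
$$H=\sqrt{1-\epsilon'}\,H_0+\sqrt{\epsilon'}\,H_1,$$
where $H_1$ is independent of $H_0$ and has scattering function $q(\tau)1_{\{|\nu|\le W\}}/(2W)$.

We may round $D$ up to a multiple of $T$. Divide $[0,D]$ into blocks $I_b=[(b-1)T,bT)$. Let $\Pi$ be the Fourier projection on these blocks, each shortened by $\tau_0$ at both ends. It is adapted. By Lemma 5(ii), it suffices to bound $I(x;y)$ for $y=\Pi(Hx+w)$ and bandlimited $x$ with $\mathbb E\|x\|^2\le2\rho N$.

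*The effect of $H_1$.* Let $K^{(1)}$ be the covariance of $\Pi H_1x$ given $x$, and let $\mathcal E=|x|^2*q$. If the Doppler integral defining $K^{(1)}$ were extended to all of $\mathbb R$, Parseval's identity would give $\Pi\mathcal E\Pi/(2W)$. Hence
$$\Theta:=\Pi\mathcal E\Pi/(2W)-K^{(1)}\ge0 .$$
Since $x$ is bandlimited, only the out-of-band parts $r^{\rm out}$ of the basis functions $r$ of $\Pi$ contribute for $|\nu|>W$. Thus $\operatorname{tr}\Theta\le(2W)^{-1}\int\mathcal E\sum_r|r^{\rm out}|^2$.

Extend the sum to the blocks with $b\in\mathbb Z$. It then has period $T$, and its mean is $o(W)$ because $\|P^\perp\Pi\|_2^2=o(N)$. Its convolution with $q$ is at most $e$ times this mean. Therefore $\mathbb E\operatorname{tr}\Theta=o(N)$.

*Normalizing the blocks.* Put $\mathcal E_b=\mathcal E(bT)$. On $I_b$ we have $e^{-1}\mathcal E_b\le\mathcal E\le e\,\mathcal E_b$. Moreover,
$$\|x1_{I_b}\|^2\le2eT\mathcal E_b,\qquad\sum_b\mathcal E_b\le e\|x\|^2/T .$$
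Let $a_b^2$ be the least power of two that is at least $1+\epsilon'\mathcal E_b/W$. Let $a$ denote multiplication by $a_b$ on $I_b$; it commutes with $\Pi$. Then
$$\frac{a^2\Pi}{4e}-\Theta\le\Pi+\epsilon'K^{(1)}\le2a^2\Pi .\tag{15}$$
The entropy of a nonnegative integer is at most one plus its mean. Applying this to $\log_2a_b^2\le1+2\mathcal E_b/W$ shows that the sequence $(a_b)$ has entropy $o(N)$.

Put $x'=\sqrt{1-\epsilon'}\,a^{-1}x1_{[0,D]}$ and $y'=a^{-1}y$. The delays of $H_0$ are at most $\tau_0$, so
$$y'=\Pi H_0x'+a^{-1}\Pi(\sqrt{\epsilon'}H_1x+w).$$
By (15), the last term has expected energy $O(N)$. If $\epsilon'=0$, then $\mathbb E\|x'\|^2\le2\rho N$. Otherwise each block of $x'$ has energy at most $2eWT/\epsilon$. In both cases $\mathbb E\|x'\|^2\le6\rho_*N$. Proposition 9 gives
$$\mathsf h(y')\le(1-\Delta)NL+\mathbb E\,\ell(\Pi K_{x'}\Pi)+O(N),$$
where $K_{x'}$ is taken for $H_0$.

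Given $x$, the vector $y$ is Gaussian with covariance at least $\Pi$. Adding $\Theta$ to this covariance raises its log-determinant by at most $\operatorname{tr}\Theta$. So (15) gives
$$\mathsf h(y'\mid x)\ge\mathbb E\,\ell(\Pi K_{x'}\Pi)-O(N).$$
Finally,
$$I(x;y)\le I(x;y\mid a)+o(N)\le\mathsf h(y')-\mathsf h(y'\mid x)+o(N)\le(1-\Delta)NL+O(N).\qquad∎$$

## VI. Finite-SNR Analysis of the Lower Bound

Take $\tau_0=0.5\,\mu$s, $\nu_0=50$ Hz, $W=20$ MHz, and $\epsilon=10^{-6}$, so that $\Delta=10^{-4}$. At an SNR of 60 dB, Theorem 2 with $k=8$ and $\eta=1/2$ gives $C/W\ge12.4$ nat/s/Hz. This is about 90% of the AWGN capacity. For the same parameters, the estimate $\rho_{\max}\approx0.22/(\Delta+\epsilon)$ in [1] indicates that the bound there falls below 75% at about 33 dB. Theorem 2 does pay for the band edges, so the bound in [1] can be better when the band holds only a few subcarriers.

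The lower threshold $\sqrt\Delta$ on the SNR is also unnecessary. Let $W\to\infty$, and then $\Delta,\epsilon\to0$. Theorem 2 gives
$$C(\rho)/W\ge(1-o(1))\,\mathbb E\log(1+\rho_*|h|^2)$$
uniformly for $\rho\ge\sqrt\Delta$. For smaller $\rho$, transmit at SNR $\sqrt\Delta$ during a fraction $\rho/\sqrt\Delta$ of the time. This gives $(1-o(1))\rho$, so the inequality holds uniformly for all $\rho>0$.

Theorem 2 also allows the term $\log(1+\Delta L^2)$ in Theorem 4(a) to be replaced by $\chi L$. For $\Delta=10^{-4}$, this is below one nat for all $L\le600$.

Three questions remain open. We have not removed the term $\log(1+\Delta L^2)$ for arbitrary scattering functions. The upper bound is proved only for $\Delta\le10^{-3}$, which covers the typical spreads quoted in [1]. Finally, $W_0$ in Theorem 4 depends on the SNR, so the theorem does not determine the pre-log at fixed bandwidth.
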